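\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\II{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\dd{\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\defeq{\coloneqq}
\newcommand\HS{\mathrm{HS}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{\scshape Chalker's scaling for critical\\ power-law random band matrices%
\thanks{\textit{Keywords:} Anderson transition, multifractality, dynamical scaling, return probability}}
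\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At an Anderson transition, the fractal dimension $D_2$ of a single eigenvector is expected to govern both the overlap of two eigenvectors with different energies and the decay of the return probability. This is Chalker's dynamical scaling hypothesis~\cite{CD88,Chalker90}, supported so far by simulations and by low orders of perturbation theory. We prove it, at the level of exponents, for the critical power-law random band matrices of~\cite{MFDQS,ME00}, real or complex, at every bandwidth and every energy. We also show that the spatial and spectral multifractal exponents agree for all moments of order $q>0$. The first part of the paper establishes that the Green function at spectral resolution~$\eta$ is insensitive to the size of the system beyond the length~$\eta^{-1-\delta}$. The second part shows that the spectral measure of a site has no mesoscopic gaps and derives the scaling relations. Both estimates hold outside events of superpolynomially small probability, so they apply to the rare samples that dominate the moments.
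\end{abstract}

\section{Introduction}
At the Anderson transition, the eigenvectors of a disordered Hamiltonian are believed to be neither localized nor uniformly spread. Following Wegner~\cite{Wegner80}, one describes them by the \emph{inverse participation ratios} $\sum_x|\psi(x)|^{2q}$. If $P_q(N,E)$ is the mean of this quantity over the normalized eigenvectors with energy close to~$E$ in a system of $N$~sites, one expects
\begin{equation}\label{eq:Dq}
  P_q(N,E)=N^{-(q-1)D_q+o(1)},
\end{equation}
with dimensions $D_q$ that vary with~$q$. We refer to~\cite{EM08} for a survey of this \emph{multifractality}. Its standard random matrix model was introduced by Mirlin, Fyodorov, Dittes, Quezada and Seligman~\cite{MFDQS}. In the periodic form of Mirlin and Evers~\cite{ME00}, it is the $N\times N$ real symmetric or complex Hermitian matrix with independent centered Gaussian entries of variances
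\begin{equation}\label{eq:variance}
  s^N_{xy}\defeq\left(1+\frac{N^2}{\pi^2b^2}\sin^2\frac{\pi(x-y)}N\right)^{-1}.
\end{equation}
The entries thus decay like the inverse of the distance, which is the marginal case for Levitov's resonance counting~\cite{Levitov90}. The ensemble is predicted to be critical for every \emph{bandwidth} $b>0$, with $D_2$ at the center of the spectrum going from~$0$ to~$1$ as $b$ goes from~$0$ to~$\infty$.

Relation~\eqref{eq:Dq} concerns one eigenvector at a time. Chalker and Daniell~\cite{CD88} and Chalker~\cite{Chalker90} proposed that the same exponent~$D_2$ also determines the correlations between different eigenvectors, and hence the dynamics. In a system of $M$~sites, let $C_M(E,\omega)$ be the mean of the overlap $M\sum_x|\psi(x)|^2|\psi'(x)|^2$ of two eigenvectors whose energies lie near~$E$ at a distance of order~$\omega$ from each other. Let $R_M(t)$ be the mean probability that a wave packet is found back at its starting site, averaged over times up to~$t$. In one dimension, \emph{Chalker's scaling} reads
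\begin{equation}\label{eq:chalker}
  C_M(E,\omega)=\omega^{D_2-1+o(1)}\quad(M^{-1}\ll\omega\ll1),\qquad
  R_M(t)=t^{-D_2+o(1)}\quad(1\ll t\ll M).
\end{equation}
When $D_2$ is small, this says that two very sparse eigenvectors overlap strongly even if many eigenvalues separate them. The hypothesis underlies, for instance, the predicted enhancement of superconductivity near a mobility edge~\cite{FIKY07}. Its extension to other moments asserts that the spectral measure of a site has the same multifractal dimensions as the eigenvectors~\cite{HS94,HK97}.

For the ensemble~\eqref{eq:variance}, the scaling~\eqref{eq:chalker} was observed numerically by Cuevas and Kravtsov~\cite{CK07}. Whether it survives at strong multifractality was the question asked by Kravtsov, Ossipov, Yevtushenko and Cuevas~\cite{KOYC10}. There and in~\cite{KOY11}, the static and dynamic exponents were computed separately, by a formal expansion in~$b$, and found to agree through the second order. On the mathematical side, Fyodorov, Kupiainen and Webb~\cite{FKW16} analyzed the distributional recursion which is meant to approximate the model at small~$b$. Von Soosten and Warzel~\cite{vSW18} established the phase transition for a hierarchical analogue, away from the critical point. Localization lengths and localization for power-law hopping have recently been studied in~\cite{FYY26,JS26}. For Jacobi matrices, the theory of Jitomirskaya and Last~\cite{JL99} matches spectral resolutions with length scales, but it relies on transfer matrices, which are unavailable here. We know of no earlier proof of~\eqref{eq:chalker} for any value of~$b$.

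We prove the following for every $b>0$, locally uniformly in~$E$. If $\mu^M$ denotes the spectral measure of a site and $\varphi$ the energy profile of the wave packet, then as $N\to\infty$,
\begin{equation}\label{eq:results}
\begin{gathered}
  C_M(E,1/N)=N^{1+o(1)}P_2(N,E),\qquad
  R_M(N)=N^{o(1)}\int\varphi(E)^2P_2(N,E)\,\dd E,\\
  N\,\EE\Bigl[\mu^M\bigl([E-1/N,E+1/N]\bigr)^q\Bigr]=N^{o(1)}P_q(N,E),\qquad q>0.
\end{gathered}
\end{equation}
The first relation is uniform in $M\ge N^{1+\delta}$, for any fixed $\delta>0$, and the other two are uniform in $M\ge N$. We do not compute the dimensions~$D_q$, nor do we show that the limits defining them exist. The relations~\eqref{eq:results} need no such assumption. They show that the upper exponents coincide, that the lower exponents coincide, and that \eqref{eq:Dq} for $q=2$ is equivalent to the first relation in~\eqref{eq:chalker}.

The proof has to compare systems of different sizes, and two obstacles arise. First, the entries of range larger than~$N$ form an operator of norm about~$N^{-1/2}$. Norm estimates therefore stop at the resolution~$N^{-1/2}$, far above the level spacing~$N^{-1}$. Second, the moments in~\eqref{eq:results} are expected to come from events of polynomially small probability, with unknown exponents. An estimate in mean, or one that holds with probability tending to one, says nothing about such events. We deal with both points by placing a weak absorbing potential, inversely proportional to the distance, around the place where the system is to be cut. Conservation of the $\ell^2$~norm shows that for most positions of the cut the absorption is harmless, whatever the sample. Once it is present, all the entries that cross the cut can be removed perturbatively, even those between nearest neighbors. The idea of controlling a Gaussian perturbation of the resolvent through the randomness of the diagonal appears in~\cite{vSW18}, where it gives bounds in mean. We use it together with the higher-order versions~\cite{BHS07,GV07} of Minami's estimate~\cite{Minami96}.

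The paper has two parts. Section~\ref{sec:green} is about Green functions and proves their stability under a change of volume (Theorem~\ref{thm:local}). Section~\ref{sec:spectral} is about spectral measures. We first show there that neighboring mesoscopic intervals carry comparable masses (Theorem~\ref{thm:gaps}). We then identify the spectral and spatial moments (Theorem~\ref{thm:moments}), and finish with the overlaps and the return probability (Corollaries~\ref{cor:overlap} and~\ref{cor:return}).

\section{Green functions}\label{sec:green}
\subsection{Prerequisites}
The bandwidth $b>0$ and the symmetry class, real or complex, are fixed throughout. Constants $c,C\in(0,\infty)$ may depend on them and on other fixed parameters, but never on the size of a matrix. We identify the ring $\ZZ/M\ZZ$ with $\ZZ_M\defeq\ZZ\cap(-M/2,M/2]$ and write $\dist_M$ for its graph distance. The canonical basis vectors are denoted by~$e_x$, the Euclidean and operator norms by $\|\cdot\|$, and the coordinate projection on a set~$\Lambda$ by~$\II_\Lambda$. Functions of the site act as diagonal matrices.

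We construct the ensembles of all sizes on one probability space. Let $B_{xy}$, $x\le y$ in~$\ZZ$, be independent Brownian motions with $\EE|B_{xy}(t)|^2=t$, and set $B_{yx}\defeq\overline{B_{xy}}$. They are real, except for $x\ne y$ in the complex class, where the real and imaginary parts are i.i.d. Then
\begin{equation}\label{eq:coupling}
  H^M_{xy}\defeq B_{xy}\bigl(s^M_{xy}\bigr),\qquad x,y\in\ZZ_M,
\end{equation}
is the ensemble~\eqref{eq:variance} of size~$M$. Its law is invariant under the rotations of the ring, and its diagonal entries are standard Gaussian. By stopping the Brownian motions at earlier deterministic times, we may split~$H^M$ into a sum of two independent Gaussian matrices. With $s^\infty_{xy}\defeq(1+(x-y)^2/b^2)^{-1}$, we have
\begin{equation}\label{eq:profile}
  s^\infty_{xy}\le s^M_{xy}\le\frac C{(1+\dist_M(x,y))^2},\qquad\text{and}\qquad
  s^M_{xy}-s^\infty_{xy}\le\frac{\pi^2b^2}{M^2}\quad\text{if }|x-y|\le\frac M2,
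\end{equation}
because $2u/\pi\le\sin u\le u$ and $\sin^{-2}u-u^{-2}\le1$ on $(0,\pi/2]$.

For $z=E+\ii\eta$ with $\eta>0$, let $G^M(z)\defeq(H^M-z)^{-1}$. If $\mu^M$ is the spectral measure of~$H^M$ at the vector~$e_0$, the \emph{local density of states} is
\begin{equation}\label{eq:ward}
  \varrho_M(z)\defeq\im G^M_{00}(z)=\eta\,\|G^M(z)e_0\|^2
  =\int\frac{\eta\,\mu^M(\dd\lambda)}{(\lambda-E)^2+\eta^2}.
\end{equation}

An event depending on a large integer~$N$ holds \emph{with overwhelming probability} if, for every $p>0$, its complement has probability at most~$N^{-p}$ for $N$ large enough. As in~\cite{EKY13}, we write $X\prec Y$, or $Y\succ X$, if for every $\eps>0$ the inequality $X\le N^\eps Y$ holds with overwhelming probability. These notions are always meant uniformly in the remaining parameters, so polynomially many such estimates may be used simultaneously.

Upper bounds on densities of states will come from the following lemma. It is a direct consequence of the determinant estimate of Bellissard, Hislop and Stolz~\cite{BHS07} and Graf and Vaghi~\cite{GV07}, whose short proof we recall.

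\begin{lemma}\label{lem:count}
Let $h$ be a random Hermitian matrix whose diagonal entries are independent of each other and of the off-diagonal part. Suppose that $h_{xx}$ has a density bounded by~$\rho_x$. Then, uniformly in $E\in\RR$, $\eta>0$ and in the sets~$J$ of at most~$N^C$ sites,
\begin{align}
  \sum_{x\in J}\im\bigl((h-E-\ii\eta)^{-1}\bigr)_{xx}&\prec\frac1\eta+\sum_{x\in J}\rho_x,\label{eq:count}\\
  \sum_{x\in J}\bigl((1+h^2)^{-1/2}\bigr)_{xx}&\prec1+\sum_{x\in J}\rho_x.\label{eq:abs}
\end{align}
\end{lemma}
\begin{proof}
The determinant estimate states that if $A$ is an $n\times n$ matrix such that $\im A\defeq(A-A^*)/2\ii$ is positive definite, then
\begin{equation}\label{eq:det}
  \int_{\RR^n}\det\bigl(\im(\diag v-A)^{-1}\bigr)\,\dd v
  =\int_{\RR^n}\frac{\det\im A}{|\det(\diag v-A)|^2}\,\dd v\le\pi^n.
\end{equation}
To see this, let a prime denote the removal of the last index. We have $\det(\diag v-A)=(v_n-\alpha)\det(\diag v'-A')$, where $\alpha$ does not depend on~$v_n$. The solution~$\xi$ of $(\diag v-A)\xi=(v_n-\alpha)e_n$ satisfies $\xi_n=1$, so that $\im\alpha=\langle\xi,(\im A)\xi\rangle\ge\det\im A/\det\im A'$. Since $\int|v_n-\alpha|^{-2}\dd v_n=\pi/\im\alpha$, we get~\eqref{eq:det} by induction.

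Let $Q\defeq\im(h-E-\ii\eta)^{-1}$ and $Y\defeq\sum_{x\in J}Q_{xx}$. By Schur's complement formula, the block of the resolvent on a set $S\subseteq J$ has the form $(\diag(h_{xx})_{x\in S}-A)^{-1}$, where $\im A\ge\eta$ and $A$ is independent of $(h_{xx})_{x\in S}$. Hence $\EE\det Q_{SS}\le\prod_{x\in S}\pi\rho_x$. Since $0\le\eta Q\le1$, and $2^t\le1+t$ on $[0,1]$,
\[
  \EE\bigl[2^{\eta Y}\bigr]\le\EE\det(1+\eta Q_{JJ})=\sum_{S\subseteq J}\eta^{|S|}\,\EE\det Q_{SS}
  \le\exp\Bigl(\pi\eta\sum_{x\in J}\rho_x\Bigr).
\]
Markov's inequality gives~\eqref{eq:count}. To deduce~\eqref{eq:abs}, take $k_0\defeq\lceil\log_2|J|\rceil$ and use
\[
  (1+t^2)^{-1/2}\le2^{-k_0}+4\sum_{k=0}^{k_0}\im\frac1{t-\ii2^k},\qquad t\in\RR.\qedhere
\]
\end{proof}

\subsection{Stability under a change of volume}
In the coupling~\eqref{eq:coupling}, a ring of $N$~sites reproduces the Green function of every larger ring at all resolutions slightly above its level spacing.

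\begin{theorem}\label{thm:local}
Let $\delta>0$. Uniformly in $M\ge N$ and in $z=E+\ii\eta$ with $E\in\RR$ and $N^{-1+\delta}\le\eta\le1$,
\[
  \bigl\|G^M(z)e_0-G^N(z)e_0\bigr\|\prec(N\eta)^{-1/4}\,\bigl\|G^N(z)e_0\bigr\|,
\]
where $G^N(z)e_0$ is extended by zero outside~$\ZZ_N$. In particular, $\varrho_M(z)/\varrho_N(z)\in[1/2,2]$ with overwhelming probability.
\end{theorem}

\begin{remark}
The error is relative, and the exceptional probability is smaller than any power of~$N$. The theorem thus remains true after conditioning on any event of polynomially small probability, such as an unusually large or small value of $\varrho_N(z)$.
\end{remark}

The proof uses a perturbation lemma, which will serve again in Section~\ref{sec:gaps}. In this lemma, the size of a Gaussian perturbation is measured against the local density of states.

\begin{lemma}\label{lem:pert}
Let $h$ and $w$ be independent random Hermitian matrices. Suppose that $w$ has the law of $(B_{xy}(t_{xy}))_{x,y}$, for deterministic variances $t_{xy}=t_{yx}$ that vanish outside $\Lambda\times\Lambda$, where $|\Lambda|\le N^C$. Set $R\defeq(h-\ii)^{-1}$, $|R|\defeq(1+h^2)^{-1/2}$ and $\widetilde R\defeq(h+w-\ii)^{-1}$, and assume that
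\[
  \max_x\sum_yt_{xy}\,|R|_{yy}\prec v
\]
for a deterministic $v\le N^{-c}$. Then, for every vector~$f$ that is a function of~$h$,
\[
  \|Rwf\|\prec\sqrt v\,\|f\|,\qquad
  \|(\widetilde R-R)f\|\prec\sqrt v\,\|Rf\|,\qquad
  \|(\widetilde R-R+RwR)f\|\prec v\,\|Rf\|.
\]
\end{lemma}
\begin{proof}
We condition on~$h$, and set $T\defeq|R|^{1/2}$ and $v_h\defeq\max_x\sum_yt_{xy}|R|_{yy}$. Note that $\|T\|\le1$. Write $w=\sum_kg_k(C_k+C_k^*)$, where the~$g_k$ are independent standard real Gaussian variables and each~$C_k$ is a multiple of some $e_xe_y^*$ with $x\le y$. The squared moduli of the coefficients attached to a given pair $(x,y)$ add up to at most~$t_{xy}$. Using $(X+X^*)^2\le2(XX^*+X^*X)$, we get
\begin{gather*}
  \sum_k\bigl(T(C_k+C_k^*)T\bigr)^2\le4\sum_{x,y}t_{xy}|R|_{yy}\,Te_xe_x^*T\le4v_h,\\
  \EE\bigl[\|Twf\|^2\bigm|h\bigr]\le4\sum_{x,y}t_{xy}|R|_{yy}|f_x|^2\le4v_h\|f\|^2.
\end{gather*}
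For Hermitian $n\times n$ matrices~$A_k$, the Gaussian series bound \cite[Theorem~4.1]{Tropp12} reads
\[
  \PP\Bigl(\Bigl\|\sum_kg_kA_k\Bigr\|\ge r\Bigr)\le2n\exp\biggl(-\frac{r^2}{2\|\sum_kA_k^2\|}\biggr).
\]
Our matrices vanish on the orthogonal complement of $\{Te_x\colon x\in\Lambda\}$, so we may take $n=|\Lambda|$. Moreover, any nonzero centered Gaussian vector~$X$ satisfies $\EE\exp(\|X\|^2/4\EE\|X\|^2)\le\sqrt2$, by diagonalization and Jensen's inequality. Therefore
\begin{equation}\label{eq:TwT}
  \|TwT\|\prec\sqrt v\qquad\text{and}\qquad\|Twf\|\prec\sqrt v\,\|f\|.
\end{equation}
We have $R=TUT$ with $U$ unitary, which gives the first claim. Next,
\[
  \widetilde R=T\Gamma T,\qquad\Gamma\defeq(U^{-1}+TwT)^{-1},
\]
and $\|\Gamma\|\le2$ with overwhelming probability. By the resolvent identity,
\[
  (\widetilde R-R)f=-T\Gamma\,(TwRf),\qquad
  (\widetilde R-R+RwR)f=T\Gamma\,(TwT)\,U\,(TwRf).
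\]
The other two claims follow from~\eqref{eq:TwT}, applied to the vector~$Rf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose first that $N\le M\le2N$. Let $K\defeq(N\eta)^{1/2}\ge N^{\delta/2}$ and $L\defeq\lfloor N/16\rfloor$. To each integer $\ell\in[L,2L)$ we attach the box $\Lambda\defeq\ZZ\cap[-\ell,\ell]$ and the functions
\[
  d(x)\defeq\begin{cases}\ell+1-|x|,&x\in\Lambda,\\|x|-\ell,&x\notin\Lambda,\end{cases}
  \qquad A(x)\defeq\frac K{d(x)},\qquad a(x)\defeq\eta+A(x).
\]
We write $\|f\|_a\defeq\|a^{1/2}f\|$. With $H^\Lambda\defeq(B_{xy}(s^\infty_{xy}))_{x,y\in\Lambda}$, we shall compare the three vectors
\[
  u\defeq G^M(z)e_0,\qquad u_\ell\defeq(H^M-E-\ii a)^{-1}e_0,\qquad
  g_\ell\defeq(H^\Lambda-E-\ii a_{|\Lambda})^{-1}e_0.
\]
The last one, which we extend by zero, does not depend on~$M$.

\smallskip\noindent\emph{Cutting the ring in the presence of absorption.}
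Let $H^0$ be the direct sum of~$H^\Lambda$ and of the restriction of~$H^M$ to $\ZZ_M\setminus\Lambda$. The matrix $W\defeq H^M-H^0$ is independent of~$H^0$, and
\begin{equation}\label{eq:Wvar}
  \EE|W_{xy}|^2\le\frac C{(d(x)+d(y))^2},\qquad x,y\in\ZZ_M.
\end{equation}
Indeed, $W_{xy}=0$ if both sites are outside~$\Lambda$. If both are inside, we use the second part of~\eqref{eq:profile}. If $x\in\Lambda$ and $y\notin\Lambda$, we use the first part and $\dist_M(x,y)\ge|y|-|x|=d(x)+d(y)-1$.

We apply Lemma~\ref{lem:pert} to
\[
  h\defeq a^{-1/2}(H^0-E)a^{-1/2}\qquad\text{and}\qquad w\defeq a^{-1/2}Wa^{-1/2}.
\]
The density of~$h_{yy}$ is bounded by~$a(y)$. The set $J_j\defeq\{y\in\ZZ_M\colon2^j\le d(y)<2^{j+1}\}$ has at most~$2^{j+2}$ elements, and on it $a_j/2\le a(y)\le a_j$, where $a_j\defeq\eta+2^{-j}K$. Since $2^ja_j\ge1$, the bound~\eqref{eq:abs} gives $\sum_{y\in J_j}|R|_{yy}/a(y)\prec2^j$. By~\eqref{eq:Wvar}, we obtain for all~$x$
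\[
  \sum_y\EE|w_{xy}|^2\,|R|_{yy}\prec\frac1{a(x)}\sum_{j\ge0}\frac{2^j}{(d(x)+2^j)^2}
  \le\frac C{a(x)d(x)}\le\frac CK.
\]
The lemma thus applies with $v=1/K$. For $f\defeq a^{-1/2}e_0$, we have $Rf=a^{1/2}g_\ell$ and $\widetilde Rf=a^{1/2}u_\ell$. Hence $\|u_\ell-g_\ell\|_a\prec K^{-1/2}\|g_\ell\|_a$, and consequently
\begin{equation}\label{eq:cut}
  \|u_\ell-g_\ell\|_a\prec K^{-1/2}\|u_\ell\|_a,\qquad\text{simultaneously for all }\ell.
\end{equation}

\smallskip\noindent\emph{Introducing the absorption.}
This step is deterministic. From $(H^M-E-\ii a)(u-u_\ell)=-\ii Au$ we get $a^{1/2}(u-u_\ell)=-\ii\widetilde R\,a^{-1/2}Au$. As $\|\widetilde R\|\le1$ and $A\le a$,
\begin{equation}\label{eq:absorb}
  \|u-u_\ell\|_a^2\le\langle u,Au\rangle.
\end{equation}
The vector~$u$ does not depend on~$\ell$. For a fixed site~$x$, the number~$d(x)$ takes each value at most twice as $\ell$ varies. The average of $\langle u,Au\rangle$ over~$\ell$ is therefore at most $2K(1+\log L)\|u\|^2/L$. Since $K/N=\eta/K$, at least three quarters of the values of~$\ell$ satisfy
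\[
  \langle u,Au\rangle\le\frac{C\log N}K\,\eta\,\|u\|^2.
\]
For these values and $N$ large, \eqref{eq:absorb} and $\|u\|_a^2=\eta\|u\|^2+\langle u,Au\rangle$ show that $\|u_\ell\|_a\le2\sqrt\eta\,\|u\|$. We now combine~\eqref{eq:cut} and~\eqref{eq:absorb} with $\sqrt\eta\,\|\cdot\|\le\|\cdot\|_a$. For every $\eps\in(0,\delta/4)$, with overwhelming probability,
\[
  \|G^M(z)e_0-g_\ell\|\le N^\eps K^{-1/2}\|G^M(z)e_0\|\qquad\text{for at least three quarters of the values of }\ell.
\]
The same is true with $N$ in place of~$M$, and with the same vectors~$g_\ell$. Some value of~$\ell$ is then good for both rings, which proves the theorem when $M\le2N$.

\smallskip\noindent\emph{Larger rings.}
In general, we go from $N$ to~$M$ through the sizes $\min(2^kN,M)$, $k\ge0$. Fix $\eps\in(0,\delta/8)$ and $p>0$. By the case already treated, with $2^kN$ in place of~$N$, the relative error at step~$k$ is at most $(2^kN)^\eps(2^kN\eta)^{-1/4}$, outside an event of probability $(2^kN)^{-p}$. The errors add up to $O(N^\eps(N\eta)^{-1/4})$, which tends to~$0$, and the probabilities add up to $O(N^{-p})$. This proves the estimate for all $M\ge N$. The statement about~$\varrho_M$ follows from~\eqref{eq:ward}.
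\end{proof}

\section{Spectral measures}\label{sec:spectral}
We now pass from Green functions to eigenvectors. Energies will be restricted to a fixed interval $[-E_0,E_0]$, with $E_0$ arbitrary.

\subsection{Prerequisites}
The eigenvalues $\lambda^M_k$ of~$H^M$ are almost surely simple. If $\psi^M_k$ are the normalized eigenvectors, then $\mu^M$ has an atom of mass $|\psi^M_k(0)|^2$ at each~$\lambda^M_k$. We set $I(E,\omega)\defeq[E-\omega,E+\omega]$. The integral in~\eqref{eq:ward} gives
\begin{equation}\label{eq:poisson}
  \mu^M\bigl(I(E,\omega)\bigr)\le2\omega\,\varrho_M(E+\ii\omega),\qquad\text{and}\qquad
  \frac\omega{\omega'}\le\frac{\varrho_M(E+\ii\omega)}{\varrho_M(E+\ii\omega')}\le\frac{\omega'}\omega\quad\text{for }\omega\le\omega'.
\end{equation}
For positive deterministic quantities, we write $X\approx Y$ if $\log(X/Y)=o(\log N)$ as $N\to\infty$, uniformly in the other parameters.

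We need two facts about averages over the diagonal. The first is a two-sided bound in the spirit of Wegner~\cite{Wegner81}, which we obtain by spectral averaging~\cite{SW86}.

\begin{lemma}\label{lem:dos}
There is $c>0$ such that $c|I|\le\EE\mu^M(I)\le|I|$ for all $M\ge2$ and all intervals $I\subseteq[-E_0,E_0]$.
\end{lemma}
\begin{proof}
Let $H'$ be $H^M$ with the site~$0$ removed, $\xi\defeq(H^M_{x0})_{x\ne0}$, and $\Sigma(\lambda)\defeq\langle\xi,(H'-\lambda)^{-1}\xi\rangle$. Then $G^M_{00}(z)=(H^M_{00}-z-\Sigma(z))^{-1}$. So the atoms of~$\mu^M$ are the solutions of $\lambda+\Sigma(\lambda)=H^M_{00}$, with masses $(1+\Sigma'(\lambda))^{-1}$. We integrate over $H^M_{00}$, whose density we call~$\rho$, and change variables:
\begin{equation}\label{eq:average}
  \EE\mu^M(I)=\int_I\EE\bigl[\rho(\lambda+\Sigma(\lambda))\bigr]\,\dd\lambda.
\end{equation}
This gives the upper bound. As $\rho$ is positive and continuous, the lower bound will follow if the variables $\Sigma(\lambda)$ are tight, uniformly in $\lambda$ and~$M$.

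Put $\Gamma\defeq(H'-\lambda)^{-1}$ and $s_x\defeq s^M_{0x}$. Given~$H'$, the variable $\Sigma(\lambda)$ has mean $\sum_xs_x\Gamma_{xx}$ and variance at most $2\sum_{x,y}s_xs_y|\Gamma_{xy}|^2$. Averaging over~$H'_{xx}$ gives $\EE|\Gamma_{xx}|^{2/3}\le C$, and $\sum_xs_x^{2/3}\le C$ by~\eqref{eq:profile}. The conditional mean is thus tight. The double sum equals $\sum_j\zeta_j^{-2}$, where the~$\zeta_j$ are the eigenvalues of $s^{-1/2}(H'-\lambda)s^{-1/2}$. The diagonal entry of this matrix at~$x$ has a density bounded by~$s_x$. Applying the argument for~\eqref{eq:average} at each site, we find $\EE\#\{j\colon\zeta_j\in J\}\le C|J|$ for every interval~$J$. Hence
\[
  \PP\bigl(\min_j|\zeta_j|\le t\bigr)\le Ct\qquad\text{and}\qquad
  \EE\sum_j\zeta_j^{-2}\II_{\{|\zeta_j|>t\}}\le\frac Ct,\qquad t>0,
\]
and the conditional variance is tight as well.
\end{proof}

The second fact is that a small translation of the spectrum has little effect on expectations.

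\begin{lemma}\label{lem:shift}
Let $\eps,p>0$. For $M$ large enough, every measurable function~$\Phi$ with values in $[0,M]$ and every $|t|\le M^{-1/2}$ satisfy
\[
  \EE\,\Phi(H^M+t)\le M^\eps\,\EE\,\Phi(H^M)+M^{-p}.
\]
\end{lemma}
\begin{proof}
The law of $H^M+t$ has density $\exp(t\sum_xH_{xx}-Mt^2/2)$ with respect to that of~$H^M$. Under the former law, the logarithm of this density is Gaussian with mean at most~$1/2$ and variance at most~$1$. For large~$M$, it exceeds $\eps\log M$ with probability less than $M^{-p-1}$.
\end{proof}

\subsection{Absence of mesoscopic gaps}\label{sec:gaps}
For a general measure, the first inequality in~\eqref{eq:poisson} cannot be reversed, since $\varrho_M(E+\ii\omega)$ also sees the mass lying outside $I(E,\omega)$. In the critical ensemble, it can be reversed up to a subpolynomial factor.

\begin{theorem}\label{thm:gaps}
Let $\delta\in(0,1)$ and $\omega\defeq1/N$. Uniformly in $M\ge N^{1+\delta}$ and $|E|\le E_0$,
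\[
  \mu^M\bigl(I(E,\omega)\bigr)\succ\omega\,\varrho_M(E+\ii\omega).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:local} holds because the entries decay at least as fast as the inverse of the distance. Theorem~\ref{thm:gaps} holds because they decay no faster: the entries of range slightly larger than~$1/\omega$ move a share of the nearby spectral mass into the interval.
\end{remark}

We fix $\gamma\in(0,\delta/4)$ and use, in this subsection only, the notation
\[
  \theta\defeq N^{-\gamma},\qquad\eta\defeq\theta\omega,\qquad L\defeq\lceil1/(\theta\eta)\rceil,\qquad\Lambda\defeq\ZZ_L.
\]
For large~$N$ we have $\Lambda\subseteq\ZZ_M$. The Poisson kernel decays too slowly to isolate an interval, so we work with a difference of two resolvents. Let $z_j\defeq E+\ii j\eta$ and $G_j\defeq G^M(z_j)$ for $j=1,2$, and
\[
  F\defeq G_2-G_1=\chi(H^M),\qquad\chi(\lambda)\defeq\frac{\ii\eta}{(\lambda-z_1)(\lambda-z_2)}.
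\]
Observe that $\|G_2f\|\le\|G_1f\|$ and $\|Ff\|\le\|G_1f\|$ for every vector~$f$. We first show that the box~$\Lambda$ carries the expected number of states within distance about~$\eta$ of~$E$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_\HS$.

\begin{lemma}\label{lem:states}
We have $\|F\II_\Lambda\|_\HS^2\succ L/\eta$.
\end{lemma}
\begin{proof}
Let $m\defeq\lceil\theta^{-1/2}/\eta\rceil$ and $n\defeq\lfloor L/3m\rfloor$, so that $n$ is of order $\theta^{-1/2}$. Choose $n$ disjoint intervals of $3m$~sites in~$\Lambda$, and call $Q_1,\ldots,Q_n$ their middle thirds. For $y$ in one of the~$Q_i$, let $H^{[y]}\defeq(B_{xx'}(s^m_{xx'}))_{x,x'\in y+\ZZ_m}$. After a rotation by~$y$, the pair $(H^M,H^{[y]})$ has the law of $(H^M,H^m)$. Theorem~\ref{thm:local}, applied at $z_1$ and~$z_2$ with $m$ in place of~$N$, gives
\begin{equation}\label{eq:localF}
  \|Fe_y-\chi(H^{[y]})e_y\|\prec\theta^{1/8}\|G_1e_y\|.
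\end{equation}
Moreover, by~\eqref{eq:count},
\begin{equation}\label{eq:upperF}
  \sum_{y\in Q_i}\|G_1e_y\|^2=\frac1\eta\sum_{y\in Q_i}\im(G_1)_{yy}\prec\frac m\eta.
\end{equation}
The variables
\[
  Y_i\defeq\frac\eta m\sum_{y\in Q_i}\|\chi(H^{[y]})e_y\|^2,\qquad1\le i\le n,
\]
depend on disjoint sets of Brownian motions, and are i.i.d. Since $|\chi|^2\ge1/(10\eta^2)$ on $I(E,\eta)$, Lemma~\ref{lem:dos} shows that $\EE Y_i\ge c$. We also have $Y_i\le1/\eta$ surely, and $Y_i\prec1$ by \eqref{eq:localF} and~\eqref{eq:upperF}. It follows that $\PP(Y_i\ge c/2)\ge N^{-\eps}$ for any $\eps\in(0,\gamma/2)$ and $N$ large. By Chernoff's bound for the binomial law, $\sum_iY_i\ge cnN^{-\eps}/4$ outside an event of probability $\exp(-nN^{-\eps}/8)$. This means that
\[
  \sum_{i=1}^n\sum_{y\in Q_i}\|\chi(H^{[y]})e_y\|^2\succ\frac L\eta.
\]
The sum of the squares of the errors~\eqref{eq:localF} is $\prec\theta^{1/4}L/\eta$, so we may replace $\chi(H^{[y]})$ by~$F$.
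\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
The main point is to establish that
\begin{equation}\label{eq:goal}
  \|Fe_0\|\succ\theta^{1/2}\|G_1e_0\|.
\end{equation}

\smallskip\noindent\emph{Extracting a Gaussian block.}
By~\eqref{eq:profile}, there is $c_1>0$ such that $\sigma^2\defeq c_1/L^2$ satisfies $4\sigma^2\le s^M_{xy}$ for all $x,y\in\Lambda$. We can thus write $H^M=H^0+W$, where $W$ is independent of~$H^0$ and is a GOE or GUE matrix supported on $\Lambda\times\Lambda$. Its off-diagonal entries have variance~$\sigma^2$, and its diagonal entries have variance $2\sigma^2$ in the real class and $\sigma^2$ in the complex class. In both classes, for all deterministic complex vectors $f$ and~$g$,
\begin{equation}\label{eq:goe}
  \sigma^2\|\II_\Lambda f\|^2\|\II_\Lambda g\|^2\le\EE|\langle f,Wg\rangle|^2\le2\sigma^2\|f\|^2\|g\|^2.
\end{equation}
Define $G^0_j$ and~$F^0$ from~$H^0$ as $G_j$ and~$F$ were defined from~$H^M$. The diagonal entries of~$H^0$ have variance at least~$1/2$, hence densities bounded by~$1$. For $h\defeq(H^0-E)/(j\eta)$ and $w\defeq W/(j\eta)$, the bound~\eqref{eq:abs} gives
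\[
  \max_x\sum_y\EE|w_{xy}|^2\,|R|_{yy}\prec\frac{\sigma^2}{\eta^2}\,(1+L\eta)\le C\theta.
\]
By Lemma~\ref{lem:pert}, for $j=1,2$ and every vector~$f$ that is a function of~$H^0$,
\begin{equation}\label{eq:expand}
\begin{gathered}
  \|G_j^0Wf\|\prec\theta^{1/2}\|f\|,\qquad\|(G_j-G^0_j)f\|\prec\theta^{1/2}\|G_1^0f\|,\\
  \|(G_j-G_j^0+G^0_jWG^0_j)f\|\prec\theta\,\|G^0_1f\|.
\end{gathered}
\end{equation}

Let $u\defeq G^0_1e_0$. By~\eqref{eq:expand}, it equals $G_1e_0$ up to a relative error $\prec\theta^{1/2}$. By Theorem~\ref{thm:local}, the latter equals $G^L(z_1)e_0$, which is supported in~$\Lambda$, up to a relative error $\prec\theta^{1/4}$. Also, \eqref{eq:expand} and~\eqref{eq:count} yield $\|(F-F^0)\II_\Lambda\|_\HS^2\prec\theta L/\eta$. Together with Lemma~\ref{lem:states}, this gives two estimates that involve $H^0$ alone:
\begin{equation}\label{eq:H0}
  \|\II_\Lambda u\|\succ\|u\|\qquad\text{and}\qquad\|F^0\II_\Lambda\|_\HS^2\succ L/\eta.
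\end{equation}
It also shows that we may prove~\eqref{eq:goal} with $\|u\|$ in place of $\|G_1e_0\|$.

\smallskip\noindent\emph{A small ball estimate.}
On the event $\{\|F^0e_0\|\ge\theta^{1/4}\|u\|\}$, the bound~\eqref{eq:goal} follows from $\|(F-F^0)e_0\|\prec\theta^{1/2}\|u\|$. On the complementary event, we use the identity
\[
  G^0_2WG^0_2e_0-G^0_1WG^0_1e_0=F^0Wu+G^0_2WF^0e_0
\]
and~\eqref{eq:expand} to obtain
\begin{equation}\label{eq:Z}
  \|Fe_0-Z\|\prec\theta^{3/4}\|u\|,\qquad\text{where }Z\defeq F^0e_0-F^0Wu.
\end{equation}
Given~$H^0$, we view $Z$ as a Gaussian vector in~$\RR^{2M}$. Let $\kappa_1,\kappa_2,\ldots$ be the eigenvalues of its covariance, and $\tau$ their sum. The lower bound in~\eqref{eq:goe} and~\eqref{eq:H0} give
\[
  \tau\ge\sigma^2\,\|\II_\Lambda u\|^2\,\|F^0\II_\Lambda\|_\HS^2\succ\theta\,\|u\|^2.
\]
The upper bound in~\eqref{eq:goe} and $\|F^0\|\le1/\eta$ give $\kappa_i\le\kappa\defeq2c_1\theta^2\|u\|^2$ for all~$i$. Whatever the mean of~$Z$, Gaussian integration shows that
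\[
  \EE\bigl[e^{-\|Z\|^2/2\kappa}\bigm|H^0\bigr]\le\prod_i(1+\kappa_i/\kappa)^{-1/2}\le2^{-\tau/2\kappa}.
\]
By Markov's inequality and $\log2>1/2$, we get $\PP(\|Z\|^2\le\tau/2\mid H^0)\le e^{-c\tau/\kappa}$. Since $\tau/\kappa\succ N^\gamma$, we conclude that $\|Z\|\succ\theta^{1/2}\|u\|$. In view of~\eqref{eq:Z}, this proves~\eqref{eq:goal}.

\smallskip\noindent\emph{Back to the spectral measure.}
We have $|\chi|\le1/\eta$ everywhere, and $|\chi(\lambda)|\le\theta/|\lambda-z_1|$ outside $I(E,\omega)$. Therefore
\[
  \|Fe_0\|^2=\int|\chi|^2\,\dd\mu^M\le\eta^{-2}\mu^M\bigl(I(E,\omega)\bigr)+\theta^2\|G_1e_0\|^2.
\]
By~\eqref{eq:goal} the last term is negligible, and so
\[
  \mu^M\bigl(I(E,\omega)\bigr)\succ\theta\eta^2\|G_1e_0\|^2
  \ge\theta^3\omega^2\|G^M(E+\ii\omega)e_0\|^2=N^{-3\gamma}\,\omega\,\varrho_M(E+\ii\omega).
\]
As $\gamma$ can be taken arbitrarily small, the theorem follows.
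\end{proof}

\subsection{Spatial and spectral moments}
The mean inverse participation ratio of order $q>0$ at energy~$E$ is
\[
  P_q(N,E)\defeq\frac{\EE\Bigl[\sum_{k\colon\lambda^N_k\in I(E,1/N)}\sum_{x}|\psi^N_k(x)|^{2q}\Bigr]}
  {\EE\,\#\{k\colon\lambda^N_k\in I(E,1/N)\}}.
\]
Since the eigenvectors are normalized, it lies between $1$ and~$N^{1-q}$. It is a property of single eigenvectors in a ring of $N$~sites. The next theorem compares it with the spectral measure, at resolution~$1/N$, of any larger ring.

\begin{theorem}\label{thm:moments}
Let $q>0$. Uniformly in $M\ge N$ and $|E|\le E_0$,
\[
  P_q(N,E)\approx N^{1-q}\,\EE\bigl[\varrho_M(E+\ii/N)^q\bigr]\approx N\,\EE\Bigl[\mu^M\bigl(I(E,1/N)\bigr)^q\Bigr].
\]
\end{theorem}
\begin{proof}
Fix $\delta\in(0,1/4)$, and let $N'\defeq\lfloor N^{1-\delta}\rfloor$, $I\defeq I(E,1/N)$ and $I'\defeq I(E,1/N')$. For an interval~$J$, set
\[
  S(J)\defeq\sum_{k\colon\lambda^N_k\in J}|\psi^N_k(0)|^{2q}.
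\]
In this proof, two nonnegative quantities are called \emph{comparable} if each is at most $N^{C\delta}$ times the other, with $C$ depending on~$q$ only. We claim that, with overwhelming probability, the variables
\begin{equation}\label{eq:chain}
  \Bigl(\frac{\varrho_M(E+\ii/N)}N\Bigr)^q,\quad
  \Bigl(\frac{\varrho_M(E+\ii/N')}{N'}\Bigr)^q,\quad
  \Bigl(\frac{\varrho_N(E+\ii/N')}{N'}\Bigr)^q,\quad
  \mu^M(I')^q,\quad\mu^N(I')^q,\quad S(I')
\end{equation}
are all comparable. The first two are comparable by~\eqref{eq:poisson}, and the second and third by Theorem~\ref{thm:local}. Since $M\ge N\ge(N')^{1+\delta}$, Theorem~\ref{thm:gaps} applies to both rings with $N'$ in place of~$N$. With~\eqref{eq:poisson}, it relates the second variable to the fourth, and the third to the fifth. Finally, by~\eqref{eq:count}, the number~$n$ of eigenvalues of~$H^N$ in~$I'$ satisfies
\[
  n\le\frac2{N'}\sum_x\im G^N_{xx}(E+\ii/N')\prec N^\delta,
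\]
and the last two variables differ by a factor at most $n^{|q-1|}$. This proves the claim.

By rotation invariance, $P_q(N,E)=\EE S(I)/\EE\mu^N(I)$. Lemma~\ref{lem:dos} then shows that $P_q(N,E)$ is of the order of $N\,\EE S(I)$, and in particular that $\EE S(I)\ge cN^{-1-q}$. The variables~\eqref{eq:chain} are bounded by~$N$, so the exceptional events contribute negligibly, and their expectations are comparable too. The interval~$I'$ contains~$I$, and it is covered by $O(N^\delta)$ translates of~$I$ by amounts at most $1/N'\le N^{-1/2}$. By Lemma~\ref{lem:shift}, $\EE S(I')$ is comparable to $\EE S(I)$. Hence $P_q(N,E)$ is comparable to $N^{1-q}\EE[\varrho_M(E+\ii/N)^q]$.

It remains to treat $\EE[\mu^M(I)^q]$. If $M\ge N^{1+\delta}$, it is comparable to the expectation of the first variable in~\eqref{eq:chain}, by Theorem~\ref{thm:gaps} and~\eqref{eq:poisson}. If $M<N^{1+\delta}$, then $1/N'\le M^{-1/2}$ for large~$N$. The same covering of~$I'$ and Lemma~\ref{lem:shift} now show that it is comparable to $\EE[\mu^M(I')^q]$. Since $\delta$ is arbitrary, the theorem is proved.
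\end{proof}

\begin{remark}
The comparison~\eqref{eq:chain} holds sample by sample, so it also applies to typical values. With overwhelming probability, $\varrho_M(E+\ii/N)/N$ equals, up to a factor $N^{O(\delta)}$, the largest of the intensities $|\psi^N_k(0)|^2$ with $\lambda^N_k\in I'$.
\end{remark}

\subsection{On overlaps and the return probability}
We come to the two relations~\eqref{eq:chalker}. For $\omega>0$, consider the disjoint windows $I_1\defeq I(E,\omega)$ and $I_2\defeq I(E+3\omega,\omega)$, and let $n_j$ be the mean number of eigenvalues of~$H^M$ in~$I_j$. The overlap function is
\[
  C_M(E,\omega)\defeq\frac1{n_1n_2}\,\EE\Biggl[\sum_{k\colon\lambda^M_k\in I_1}\;\sum_{l\colon\lambda^M_l\in I_2}
  M\sum_x|\psi^M_k(x)|^2|\psi^M_l(x)|^2\Biggr].
\]
It involves only pairs of distinct eigenvectors, whose energies differ by an amount between $\omega$ and~$5\omega$.

\begin{corollary}\label{cor:overlap}
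Let $\delta\in(0,1)$. Uniformly in $M\ge N^{1+\delta}$ and $|E|\le E_0$,
\[
  C_M(E,1/N)\approx N\,P_2(N,E).
\]
\end{corollary}
\begin{proof}
Let $\omega\defeq1/N$. By rotation invariance,
\[
  C_M(E,\omega)=\frac{\EE[\mu^M(I_1)\,\mu^M(I_2)]}{\EE\mu^M(I_1)\,\EE\mu^M(I_2)},
\]
and the denominator is of order~$\omega^2$ by Lemma~\ref{lem:dos}. By~\eqref{eq:ward}, the ratio $\varrho_M(E+3\omega+\ii\omega)/\varrho_M(E+\ii\omega)$ lies between two positive absolute constants. Theorem~\ref{thm:gaps} and~\eqref{eq:poisson}, applied to each window, then give
\[
  \omega^2\varrho_M(E+\ii\omega)^2\prec\mu^M(I_1)\,\mu^M(I_2)\le C\omega^2\varrho_M(E+\ii\omega)^2.
\]
These variables are bounded, and $\EE[\varrho_M(E+\ii\omega)^2]\approx NP_2(N,E)\ge1$ by Theorem~\ref{thm:moments}. We may therefore take expectations.
\end{proof}

The dimensions are expected to depend on the energy, so the wave packet should be given an energy profile. Let $\varphi\colon\RR\to[0,\infty)$ be Lipschitz, compactly supported and not identically zero. The mean return probability up to time~$t$ is
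\[
  R_M(t)\defeq\frac1t\int_0^t\EE\,\bigl|\langle e_0,e^{-\ii sH^M}\varphi(H^M)\,e_0\rangle\bigr|^2\,\dd s.
\]

\begin{corollary}\label{cor:return}
Uniformly in $M\ge N$,
\[
  R_M(N)\approx\int\varphi(E)^2\,P_2(N,E)\,\dd E.
\]
\end{corollary}
\begin{proof}
The scalar product in the definition of~$R_M$ is the Fourier transform $\widehat\nu(s)$ of the positive measure $\nu\defeq\varphi\,\mu^M$. We use the classical link between its mean square and the correlation integral $\Delta(r)\defeq(\nu\otimes\nu)\{|\lambda-\lambda'|\le r\}$; see e.g.~\cite{Strichartz90}. The indicator function of $[-N,N]$ lies between $(1-|s|/N)_+$ and $C\sin^2(s/2N)/(s/2N)^2$. Both functions have nonnegative Fourier transforms, and computing them gives
\[
  c\,\Delta(2/N)\le\frac1N\int_0^N|\widehat\nu(s)|^2\,\dd s\le C\,\Delta(1/N).
\]
By Fubini's theorem,
\[
  \Delta(1/N)\le N\int\nu\bigl(I(E,1/N)\bigr)^2\,\dd E\le2\,\Delta(2/N).
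\]
So $R_M(N)$ is of the order of $\int N\,\EE[\nu(I(E,1/N))^2]\,\dd E$, where $E$ ranges over a fixed bounded interval. Now $\nu(I(E,1/N))=(\varphi(E)+O(1/N))\,\mu^M(I(E,1/N))$. Up to constant factors and to an additive error $O(N^{-2})$, which is controlled by Lemma~\ref{lem:dos}, the integral thus equals
\[
  \int\varphi(E)^2\,N\,\EE\Bigl[\mu^M\bigl(I(E,1/N)\bigr)^2\Bigr]\dd E.
\]
We conclude by Theorem~\ref{thm:moments}. The additive error is negligible because $P_2(N,E)\ge1/N$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BHS07}
J.~Bellissard, P.~D. Hislop, and G.~Stolz, \emph{Correlation estimates in the Anderson model}, J. Stat. Phys. \textbf{129} (2007), 649--662.

\bibitem{Chalker90}
J.~T. Chalker, \emph{Scaling and eigenfunction correlations near a mobility edge}, Physica A \textbf{167} (1990), 253--258.

\bibitem{CD88}
J.~T. Chalker and G.~J. Daniell, \emph{Scaling, diffusion, and the integer quantized Hall effect}, Phys. Rev. Lett. \textbf{61} (1988), 593--596.

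\bibitem{CK07}
E.~Cuevas and V.~E. Kravtsov, \emph{Two-eigenfunction correlation in a multifractal metal and insulator}, Phys. Rev. B \textbf{76} (2007), 235119.

\bibitem{EKY13}
L.~Erd\H{o}s, A.~Knowles, and H.-T. Yau, \emph{Averaging fluctuations in resolvents of random band matrices}, Ann. Henri Poincar\'e \textbf{14} (2013), 1837--1926.

\bibitem{EM08}
F.~Evers and A.~D. Mirlin, \emph{Anderson transitions}, Rev. Mod. Phys. \textbf{80} (2008), 1355--1417.

\bibitem{FYY26}
J.~Fan, F.~Yang, and J.~Yin, \emph{Localization lengths of power-law random band matrices}, arXiv:2604.12248.

\bibitem{FIKY07}
M.~V. Feigel'man, L.~B. Ioffe, V.~E. Kravtsov, and E.~A. Yuzbashyan, \emph{Eigenfunction fractality and pseudogap state near the superconductor-insulator transition}, Phys. Rev. Lett. \textbf{98} (2007), 027001.

\bibitem{FKW16}
Y.~V. Fyodorov, A.~Kupiainen, and C.~Webb, \emph{Towards rigorous analysis of the Levitov--Mirlin--Evers recursion}, Nonlinearity \textbf{29} (2016); arXiv:1509.01366.

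\bibitem{GV07}
G.~M. Graf and A.~Vaghi, \emph{A remark on the estimate of a determinant by Minami}, Lett. Math. Phys. \textbf{79} (2007), 17--22.

\bibitem{HK97}
B.~Huckestein and R.~Klesse, \emph{Spatial and spectral multifractality of the local density of states at the mobility edge}, Phys. Rev. B \textbf{55} (1997), R7303.

\bibitem{HS94}
B.~Huckestein and L.~Schweitzer, \emph{Relation between the correlation dimensions of multifractal wave functions and spectral measures in integer quantum Hall systems}, Phys. Rev. Lett. \textbf{72} (1994), 713--716.

\bibitem{JS26}
H.~Jiang and Y.~Shi, \emph{All-disorder localization for the one-dimensional Anderson model with power-law hopping}, arXiv:2611.02724.

\bibitem{JL99}
S.~Jitomirskaya and Y.~Last, \emph{Power-law subordinacy and singular spectra. I. Half-line operators}, Acta Math. \textbf{183} (1999), 171--189.

\bibitem{KOY11}
V.~E. Kravtsov, A.~Ossipov, and O.~M. Yevtushenko, \emph{Return probability and scaling exponents in the critical random matrix ensemble}, J. Phys. A \textbf{44} (2011), 305003.

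\bibitem{KOYC10}
V.~E. Kravtsov, A.~Ossipov, O.~M. Yevtushenko, and E.~Cuevas, \emph{Dynamical scaling for critical states: validity of Chalker's ansatz for strong fractality}, Phys. Rev. B \textbf{82} (2010), 161102(R).

\bibitem{Levitov90}
L.~S. Levitov, \emph{Delocalization of vibrational modes caused by electric dipole interaction}, Phys. Rev. Lett. \textbf{64} (1990), 547--550.

\bibitem{Minami96}
N.~Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Comm. Math. Phys. \textbf{177} (1996), 709--725.

\bibitem{ME00}
A.~D. Mirlin and F.~Evers, \emph{Multifractality and critical fluctuations at the Anderson transition}, Phys. Rev. B \textbf{62} (2000), 7920--7933.

\bibitem{MFDQS}
A.~D. Mirlin, Y.~V. Fyodorov, F.-M. Dittes, J.~Quezada, and T.~H. Seligman, \emph{Transition from localized to extended eigenstates in the ensemble of power-law random banded matrices}, Phys. Rev. E \textbf{54} (1996), 3221--3230.

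\bibitem{SW86}
B.~Simon and T.~Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.

\bibitem{vSW18}
P.~von Soosten and S.~Warzel, \emph{The phase transition in the ultrametric ensemble and local stability of Dyson Brownian motion}, Electron. J. Probab. \textbf{23} (2018); arXiv:1705.00923.

\bibitem{Strichartz90}
R.~S. Strichartz, \emph{Fourier asymptotics of fractal measures}, J. Funct. Anal. \textbf{89} (1990), 154--187.

\bibitem{Tropp12}
J.~A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\bibitem{Wegner80}
F.~Wegner, \emph{Inverse participation ratio in $2+\eps$ dimensions}, Z. Phys. B \textbf{36} (1980), 209--214.

\bibitem{Wegner81}
F.~Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B \textbf{44} (1981), 9--15.

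\end{thebibliography}
\end{document}
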